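\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\matn{M_{n}(\C)}
\def\db{\bar\partial}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of global reconstruction in 2D]{A short proof of global
reconstruction for the multi-channel Gel'fand-Calder\'on problem in two
dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Novikov and Santacesaria which
reconstructs a matrix-valued potential $v$ on a bounded planar domain from the
Dirichlet-to-Neumann operator of $-\Delta+v$. The proof rests on one integration
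by parts, against a function that vanishes at the stationary point of the phase,
so that no neighbourhood of this point has to be cut out. For $C^2$ potentials it
gives the error $O(|\lambda|^{-\sigma})$ for every $\sigma<1$, which implies both
error estimates of the original theorem. Global uniqueness for $C^1$ potentials
with arbitrary boundary values follows as well.
\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded domain $D\subset\R^2$ with $C^2$ boundary and outer normal $\nu$,
and write $\matn$ for the complex $n\times n$ matrices. For
$v\in C^1(\bar D,\matn)$ consider the problem
\begin{equation}\label{equa}
-\Delta\psi+v\psi=0\ \text{ in } D,\qquad \psi|_{\partial D}=f,
\end{equation}
under the hypothesis that
\begin{equation}\label{direig}
\text{for $f=0$ the only solution of \eqref{equa} in $H^1(D)$ is $\psi=0$.}
\end{equation}
The Dirichlet-to-Neumann operator $\Phi$ sends $f\in C^1(\partial D,\matn)$ to the
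normal derivative $\partial_\nu\psi$ of the $H^1$ solution. For $v=0$ it is denoted
by $\Phi_0$. The multi-channel Gel'fand-Calder\'on problem reads as follows.
\smallskip

{\bf Problem 1.} Recover the potential $v$ from the operator $\Phi$.
\smallskip

For $n=1$ the decisive step was taken by Bukhgeim \cite{B}, who introduced solutions
with a quadratic phase. Scalar uniqueness has since been extended to $L^p$
potentials, for $p>2$ in \cite{BIY}, for $p>4/3$ in \cite{BTW}, and for $p>1$ in
the preprints \cite{CW}, \cite{F}. For arbitrary $n$, Problem 1 was solved by
Novikov and Santacesaria \cite{NS2}, who combined Bukhgeim's solutions with the
reconstruction scheme of \cite{N}; see \cite{S} for stability and \cite{AGTU} for
more general systems. Our purpose is to simplify the proof of the main theorem of
\cite{NS2}.

We first recall the objects which appear in it. Put $z=x_1+ix_2$,
$\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$. Integrals over
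planar sets are taken with respect to the area measure $dA$. For $z_0\in D$ and
$\lambda\in\C$ let
\begin{align}
E(z)=E_{z_0,\lambda}(z)&=e^{\lambda(z-z_0)^2-\bar\lambda(\bar z-\bar z_0)^2},
\notag\\
g_{z_0}(z,\zeta,\lambda)&=\frac{E(\zeta)}{4\pi^2}\int_D
\frac{\bar E(\eta)\,dA(\eta)}{(z-\eta)(\bar\eta-\bar\zeta)},\label{defg}\\
G_{z_0}(z,\zeta,\lambda)&=e^{\lambda(z-z_0)^2}g_{z_0}(z,\zeta,\lambda)
e^{-\lambda(\zeta-z_0)^2}.\label{defG}
\end{align}
Note that $|E|=1$. With $I$ the identity matrix, consider the equation
\begin{equation}\label{defmu}
\mu_{z_0}(z,\lambda)=I+\int_D g_{z_0}(z,\zeta,\lambda)v(\zeta)
\mu_{z_0}(\zeta,\lambda)\,dA(\zeta),\qquad z\in\bar D,
\end{equation}
and, in terms of its solution, the functions
\begin{equation}\label{defh}
\psi_{z_0}(z,\lambda)=e^{\lambda(z-z_0)^2}\mu_{z_0}(z,\lambda),\qquad
h_{z_0}(\lambda)=\int_D E\,v\,\mu_{z_0}(\cdot,\lambda).
\end{equation}
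We use the norms $|u|=\max_{i,j}|u_{ij}|$ and
$\|u\|_{C^1_{\bar z}}=\max(\sup_D|u|,\sup_D|\db u|)$.

\begin{theo}\label{theo}
Suppose that $v\in C^1(\bar D,\matn)$ satisfies \eqref{direig},
$v|_{\partial D}=0$ and $\|v\|_{C^1_{\bar z}}<N_1$. There is a constant $c=c(D,n)$
such that, for $z_0\in D$ and $|\lambda|>\rho:=\max(1,cN_1^2)$, equation
\eqref{defmu} has exactly one continuous solution, and
\begin{align}
v(z_0)&=\lim_{|\lambda|\to\infty}\frac2\pi|\lambda|\,h_{z_0}(\lambda),\label{recv}\\
h_{z_0}(\lambda)&=\int_{\partial D}e^{-\bar\lambda(\bar z-\bar z_0)^2}
(\Phi-\Phi_0)\psi_{z_0}(z,\lambda)\,|dz|,\label{rech}\\
\psi_{z_0}(z,\lambda)&=e^{\lambda(z-z_0)^2}I+\int_{\partial D}
G_{z_0}(z,\zeta,\lambda)(\Phi-\Phi_0)\psi_{z_0}(\zeta,\lambda)\,|d\zeta|,
\label{bordpsi}
\end{align}
where $z\in\partial D$ in \eqref{bordpsi}. If moreover $v\in C^2(\bar D,\matn)$,
$\|v\|_{C^2(\bar D)}<N_2$ and $\partial_\nu v|_{\partial D}=0$, then for every
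$\sigma\in(0,1)$, $z_0\in D$ and $|\lambda|>\rho$,
\begin{equation}\label{estv}
\Big|v(z_0)-\frac2\pi|\lambda|\,h_{z_0}(\lambda)\Big|
\le C(D,n,\sigma)\,\frac{N_2(N_2+1)}{|\lambda|^{\sigma}}.
\end{equation}
\end{theo}

\begin{rem}
Theorem 1.1 of \cite{NS2} has, in place of the right side of \eqref{estv}, the two
bounds
\[
a(D,n)\frac{\log(3|\lambda|)}{|\lambda|^{1/2}}N_2(N_2+1),\qquad
b(D,n)\frac{(\log(3|\lambda|))^2}{|\lambda|^{3/4}}N_2(N_2^2+1).
\]
Both follow from the case $\sigma=3/4$, because $|\lambda|\ge1$ and
$N_2+1\le2(N_2^2+1)$. The square in the exponent of \eqref{rech} is missing from
the preprint statement of that theorem, but is present in its proof.
\end{rem}

\begin{rem}\label{remrho}
In \cite{NS2} the identities are stated for $|\lambda|>\rho_1$ and the estimates
for $|\lambda|>\rho_2$. These thresholds are chosen so that $|\lambda|\ge1$ and the
integral operator in \eqref{defmu} has norm $<1$, respectively $\le1/2$, on
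$C^1_{\bar z}=\{u:u,\db u\in C(\bar D)\}$. Our proof covers these ranges too,
whether or not they are contained in $|\lambda|>\rho$; see the end of the proof of
Theorem \ref{theo}.
\end{rem}

The next two statements show that $\psi_{z_0}|_{\partial D}$ can be found from
$\Phi$, so that \eqref{bordpsi}, \eqref{rech} and \eqref{recv}, in this order, solve
Problem 1. In both, $v\in C^1(\bar D,\matn)$ satisfies \eqref{direig} but need not
vanish on $\partial D$, and $z_0\in D$.

\begin{prop}\label{prop2}
For every $\lambda\in\C$, the operator applied to $\psi_{z_0}$ on the right of
\eqref{bordpsi} is compact on $C(\partial D,\matn)$.
\end{prop}

\begin{prop}\label{prop3}
Equation \eqref{bordpsi} has exactly one continuous solution whenever \eqref{defmu}
does. This is the case for $|\lambda|>c_0\|v\|_{H^1(D)}^2$, where $c_0=c_0(D,n)$.
\end{prop}

\begin{cor}\label{cor}
The map $v\mapsto\Phi$ is injective on the set of all $v\in C^1(\bar D,\matn)$
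satisfying \eqref{direig}.
\end{cor}

These three statements also come from \cite{NS2}, where the general case of the
corollary is deferred to a later paper.

The proof in \cite{NS2} uses four lemmata of \cite{NS1}, which depend on removing
small discs around the singular points and optimizing their radius. It also needs a
refined bound for the Green operator, a separate study of the second term of the
Neumann series, and kernel bounds for $g_{z_0}$ and $\Phi-\Phi_0$. Here all the
oscillatory estimates are derived from Lemma \ref{lem1}, which is the identity
\[
E=\db q+\frac{q}{\bar z-\bar z_0},\qquad
q=\frac{1-E}{2\bar\lambda(\bar z-\bar z_0)},
\]
integrated against a function. The power of $\lambda$ is read off from a pointwise
bound on $q$, and the rest is H\"older's inequality. No lemma of \cite{NS1} or
\cite{NS2} is used.

Several ingredients are borrowed. Choosing a primitive which vanishes at the
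stationary point is an old device for Fresnel integrals in one variable. Bounds in
$L^2$ for oscillating Cauchy transforms were used in \cite{GuT}, and the decay
$|\lambda|^{-1+\varepsilon}$ that we need is known from \cite{BIY} and \cite{BTW},
where it is proved with cut-off functions. The closest work is that of Astala,
Faraco and Rogers \cite{AFR} on the scalar case. We follow them in using one
Sobolev estimate both for the contraction and for the remainder, and in obtaining
compactness from the interior operator. They bound the remainder by
$O(|\lambda|^{-s})$, $s<1$, using van der Corput's lemma, Besov spaces and
interpolation. Their estimate of the leading term requires $v\in H^s$ with $s>1$ and
has exponent $1/2$ when $s=2$, so it yields neither \eqref{recv} nor \eqref{estv} as
stated. For that term we subtract a Taylor polynomial as in \cite{NS1}, with the
Gaussian weight customary in stationary phase \cite[Ch.~VIII]{St}. The passage to
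the boundary is that of \cite{N}, \cite{NS2}, and the averaging over $z_0$ in the
proof of the corollary is as in \cite{CW}.

\section{Preliminaries}

Except in the proof of Corollary \ref{cor}, we translate $D$ so that $z_0=0$, and
drop $z_0$ and $\lambda$ from the notation. Thus
$E=e^{\lambda z^2-\bar\lambda\bar z^2}$. Throughout, $1/2\le\theta<1$. Constants $C$
depend only on $n$, $\theta$ and the shape of $D$; in particular they do not depend
on $z_0$, $\lambda$ or $v$. Functions are matrix-valued unless called scalar.

We take for granted the following textbook facts.
\begin{itemize}
\item[(a)] For every $s<\infty$ the inclusion $H^1(D)\to L^s(D)$ and the trace map
$H^1(D)\to L^s(\partial D)$ are bounded. The inclusion $W^{1,3}(D)\to C(\bar D)$ is
compact. See \cite{AF}.
\item[(b)] The Cauchy transforms
\[
Tu(z)=\frac1\pi\int_D\frac{u(\zeta)\,dA(\zeta)}{z-\zeta},\qquad
\bar Tu(z)=\frac1\pi\int_D\frac{u(\zeta)\,dA(\zeta)}{\bar z-\bar\zeta}
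\]
are bounded from $L^p(D)$ to $W^{1,p}(D)$ for $1<p<\infty$, and
$\db Tu=\partial\bar Tu=u$ in $D$. See \cite[Ch.~I]{V}.
\item[(c)] The Laplacian is an isomorphism from $W^{2,3}(D)\cap W^{1,3}_0(D)$ onto
$L^3(D)$. Each $f\in C(\partial D)$ has a unique harmonic extension
$P_0f\in C(\bar D)$. See \cite[Theorems 9.15 and 2.14]{GT}.
\end{itemize}

\begin{lem}\label{lem1}
Let $\Omega=D$ or $\Omega=\C$, let $u\in W^{1,1}(\Omega)$ and $\lambda\ne0$. Then
\begin{equation}\label{basic}
\Big|\int_\Omega Eu\Big|\le|\lambda|^{-\theta}\left(
\int_\Omega\frac{|u|}{|z|^{2\theta}}+\int_\Omega\frac{|\db u|}{|z|^{2\theta-1}}
+\int_{\partial\Omega}\frac{|u|\,|dz|}{|z|^{2\theta-1}}\right),
\end{equation}
the last term being absent for $\Omega=\C$.
\end{lem}

\begin{proof}
Let $q=(1-E)/(2\bar\lambda\bar z)$ and $q(0)=0$. Since
$|1-E|\le2\min(|\lambda||z|^2,1)$,
\[
|q|\le\min\Big(|z|,\frac1{|\lambda||z|}\Big)\le|\lambda|^{-\theta}|z|^{1-2\theta}.
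\]
As $|\nabla E|\le4|\lambda||z|$, the gradient of $q$ is bounded, so $q$ is a bounded
Lipschitz function. From $\db E=-2\bar\lambda\bar zE$ we get $E=\db q+q/\bar z$.
Stokes' formula now gives
\[
\int_\Omega Eu=\int_\Omega q\Big(\frac u{\bar z}-\db u\Big)
+\frac1{2i}\int_{\partial\Omega}qu\,dz,
\]
and it remains to insert the bound for $q$.
\end{proof}

\begin{lem}\label{lem2}
For $u_1,u_2,u_3\in H^1(D)$ and $\lambda\neq0$,
\[
\Big|\int_D E\,u_1u_2u_3\Big|\le C|\lambda|^{-\theta}
\|u_1\|_{H^1}\|u_2\|_{H^1}\|u_3\|_{H^1}.
\]
\end{lem}

\begin{proof}
Let $u=u_1u_2u_3$. By (a), the product rule and H\"older's inequality,
\[
\|u\|_{L^s(D)}+\|\nabla u\|_{L^t(D)}+\|u\|_{L^s(\partial D)}
\le C_{s,t}\|u_1\|_{H^1}\|u_2\|_{H^1}\|u_3\|_{H^1}
\]
whenever $1\le s<\infty$ and $1\le t<2$. Fix $p$ with $1<p<1/\theta$. Then
$(2\theta-1)p<\theta p<1$, so the three weights in \eqref{basic} belong to $L^p(D)$,
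$L^{2p}(D)$ and $L^p(\partial D)$ respectively. Their norms are bounded
independently of the position of the origin in $D$, because $D$ is bounded and
$\partial D$ is a finite union of Lipschitz graphs. Apply H\"older's inequality in
\eqref{basic}, with $s$ conjugate to $p$ and $t$ conjugate to $2p$.
\end{proof}

\begin{lem}\label{lem3}
If $w\in C^1(\bar D)$ and $w|_{\partial D}=0$, then
$\frac2\pi|\lambda|\int_DEw\to w(0)$ as $|\lambda|\to\infty$. If also
$w\in C^2(\bar D)$ and $\partial_\nu w|_{\partial D}=0$, then
\begin{equation}\label{estm}
\Big|w(0)-\frac2\pi|\lambda|\int_DEw\Big|\le C|\lambda|^{-\theta}\|w\|_{C^2(\bar D)},
\qquad|\lambda|\ge1.
\end{equation}
\end{lem}

\begin{proof}
Extended by zero, $w$ is Lipschitz on $\C$. Write $w=e^{-|z|^2}\ell+R$, where $\ell$
is the first-order Taylor polynomial of $w$ at $0$. Since $E$ is even, the linear
part of $\ell$ does not contribute to $\int Ee^{-|z|^2}\ell$. A rotation turns $E$
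into $e^{4i|\lambda|x_1x_2}$, and integrating first in $x_1$ we find
\[
\int_\C Ee^{-|z|^2}=\sqrt\pi\int_\R e^{-(1+4|\lambda|^2)x_2^2}\,dx_2
=\frac{\pi}{\sqrt{1+4|\lambda|^2}}.
\]
The function $R$ is Lipschitz, vanishes at $0$, and equals $-e^{-|z|^2}\ell$ outside
$D$. Hence $R/\bar z=O(e^{-|z|})$ and $\nabla(R/\bar z)=O(e^{-|z|}/|z|)$, so
$R/\bar z\in W^{1,1}(\C)$. Put $F=\db(R/\bar z)\in L^1(\C)$. Writing
$ER=-(2\bar\lambda)^{-1}(\db E)R/\bar z$ and integrating by parts, we obtain
\begin{equation}\label{split}
\frac2\pi|\lambda|\int_DEw=\frac{2|\lambda|}{\sqrt{1+4|\lambda|^2}}\,w(0)
+\frac{|\lambda|}{\pi\bar\lambda}\int_\C EF.
\end{equation}
The coefficient of $w(0)$ differs from $1$ by at most $|\lambda|^{-2}$. By Lemma
\ref{lem1}, $\int_\C Eu\to0$ for $u\in C_c^\infty(\C)$, hence by density for all
$u\in L^1(\C)$. As $F$ does not depend on $\lambda$, the first claim follows.

Under the additional hypotheses $\nabla w=0$ on $\partial D$, so the extension of
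$w$ has a Lipschitz gradient. Since $R(0)=0$ and $\nabla R(0)=0$, Taylor's formula
and the form of $R$ outside $D$ give, almost everywhere,
\[
|\nabla^jR|\le C\|w\|_{C^2}|z|^{2-j}e^{-|z|},\qquad j=0,1,2.
\]
Therefore $F=\db R/\bar z-R/\bar z^2$ satisfies
$|F|+|z||\nabla F|\le C\|w\|_{C^2}e^{-|z|}$. In particular $F\in W^{1,1}(\C)$, and
Lemma \ref{lem1} yields
\[
\Big|\int_\C EF\Big|\le C|\lambda|^{-\theta}\|w\|_{C^2}
\int_\C|z|^{-2\theta}e^{-|z|}.
\]
The last integral is finite, so \eqref{estm} follows from \eqref{split}.
\end{proof}

It remains to describe $\Phi-\Phi_0$ on continuous data. By (c), \eqref{direig} and
the Fredholm alternative, $\Delta-v$ is an isomorphism from
$W^{2,3}\cap W_0^{1,3}$ onto $L^3$. For $f\in C(\partial D)$ put
\[
U=(\Delta-v)^{-1}(vP_0f),\qquad Pf=P_0f+U .
\]
Then $P:C(\partial D)\to C(\bar D)$ is bounded, $\Delta U=vPf$, and $Pf$ solves
\eqref{equa}. It is the only solution in $C(\bar D)$. Indeed, a continuous solution
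with zero boundary values lies in $W^{2,3}$ by (c) and the maximum principle, and so
vanishes by \eqref{direig}. For $f\in C^1(\partial D)$ we have
$(\Phi-\Phi_0)f=\partial_\nu U$. Since $W^{2,3}(D)\subset C^1(\bar D)$, this formula
gives the bounded extension of $\Phi-\Phi_0$ to $C(\partial D)$, which is the
operator meant in \eqref{rech} and \eqref{bordpsi}. We need Alessandrini's identity
\cite{A} in the following form.

\begin{lem}\label{lem4}
For $f\in C(\partial D)$ and every scalar harmonic function $u_0\in W^{1,3/2}(D)$,
\begin{equation}\label{aless}
\int_{\partial D}u_0\,(\Phi-\Phi_0)f\,|d\zeta|=\int_Du_0\,v\,Pf .
\end{equation}
For each $z\in\partial D$ one may take $u_0=G(z,\cdot)$.
\end{lem}

\begin{proof}
By the divergence theorem the left side is
$\int_Du_0\Delta U+\int_D\nabla u_0\cdot\nabla U$. The second integral vanishes,
because $u_0$ is harmonic and $U$ is a limit of test functions in $W^{1,3}$. This
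proves \eqref{aless}. Next, \eqref{defg} and \eqref{defG} say that
\[
G(z,\zeta)=\frac{e^{\lambda z^2-\bar\lambda\bar\zeta^2}}{4\pi}\,\bar Tk(\zeta),
\qquad k(\eta)=\frac{\bar E(\eta)}{\eta-z}.
\]
As $k\in L^{3/2}(D)$, (b) shows that $G(z,\cdot)\in W^{1,3/2}(D)$ and
\[
\partial_\zeta G(z,\zeta)=\frac{e^{\lambda(z^2-\zeta^2)}}{4\pi(\zeta-z)} .
\]
This is holomorphic in $\zeta\in D$, so $G(z,\cdot)$ is harmonic. Finally, $k$ is
bounded away from the point $z$, so $G(z,\cdot)$ is continuous on
$\bar D\setminus\{z\}$ and its trace is given by its pointwise values.
\end{proof}

\section{Proofs of Theorem \ref{theo}, Propositions \ref{prop2}, \ref{prop3}
and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{theo}]
\emph{Solvability of \eqref{defmu}.} By Fubini's theorem, for continuous $\mu$
equation \eqref{defmu} reads
\[
\mu=I+S\mu,\qquad Su=\tfrac14\,T\big(\bar E\,\bar T(Evu)\big).
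\]
By (a) and (b), $\bar T$ maps $L^2$ to $H^1\subset L^3$, so $S$ is bounded from
$L^2(D)$ to $W^{1,3}(D)\subset H^1(D)\cap C(\bar D)$. Thus the equation has the same
solutions in $H^1(D)$ as in $C(\bar D)$.

Let $u\in H^1(D)$ and let $\varphi\in L^2(D)$ be scalar. The kernel of $\bar T$ is
antisymmetric, so Lemma \ref{lem2} and (b) give
\[
\Big|\int_D\varphi\,\bar T(Evu)\Big|=\Big|\int_DE\,v\,u\,\bar T\varphi\Big|
\le C|\lambda|^{-\theta}\|v\|_{H^1}\|u\|_{H^1}\|\varphi\|_{L^2}.
\]
By (b) and duality,
\begin{equation}\label{estS}
\|Su\|_{H^1}\le C\|\bar T(Evu)\|_{L^2}
\le C|\lambda|^{-\theta}\|v\|_{H^1}\|u\|_{H^1}.
\end{equation}
Taking $\theta=1/2$, we find $c_0(D,n)$ such that $S$ has norm at most $1/2$ on
$H^1(D)$ when $|\lambda|>c_0\|v\|_{H^1}^2$. For such $\lambda$ the solution $\mu$
exists, is unique, and satisfies
\begin{equation}\label{estmu}
\|\mu\|_{H^1}\le C(D,n).
\end{equation}
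So far the boundary values of $v$ have played no role. When they vanish, each entry
of $v$ lies in $H^1_0(D)$, so $\|\partial v_{ij}\|_{L^2}=\|\db v_{ij}\|_{L^2}$ by
Plancherel's theorem. Hence $\|v\|_{H^1}\le CN_1$, which gives the threshold $\rho$.
\smallskip

\emph{Formulas \eqref{recv} and \eqref{estv}.} We have
$h-\int_DEv=\int_DE\,v\,S\mu$. Lemma \ref{lem2} with $u_3=I$, followed by
\eqref{estS} and \eqref{estmu}, shows that
\begin{equation}\label{esth}
|\lambda|\,\Big|h-\int_DEv\Big|
\le C|\lambda|^{1-\theta}\|v\|_{H^1}\|S\mu\|_{H^1}
\le C|\lambda|^{1-2\theta}\|v\|_{H^1}^2 .
\end{equation}
Choose $\theta=(1+\sigma)/2$, so that $1-2\theta=-\sigma$ and $\theta>\sigma$. Then
\eqref{recv} and \eqref{estv} follow from \eqref{esth} and the two parts of Lemma
\ref{lem3}, with $w=v$.
\smallskip

\emph{Formulas \eqref{rech} and \eqref{bordpsi}.} For $u\in C(\bar D)$ put
\[
Ku=\int_DG(\cdot,\zeta)v(\zeta)u(\zeta)\,dA(\zeta)
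=e^{\lambda z^2}S(e^{-\lambda z^2}u).
\]
By (b), $4\db Ku=e^{\bar\lambda\bar z^2}\bar T(e^{-\bar\lambda\bar z^2}vu)$, and
therefore $\Delta Ku=vu$ in $D$. In terms of $\psi=e^{\lambda z^2}\mu$, equation
\eqref{defmu} becomes
\begin{equation}\label{defpsi}
\psi=e^{\lambda z^2}I+K\psi\quad\text{on }\bar D.
\end{equation}
Any continuous solution thus satisfies $\Delta\psi=v\psi$, that is,
$\psi=P(\psi|_{\partial D})$. Since $h=\int_De^{-\bar\lambda\bar z^2}v\psi$, formula
\eqref{rech} is \eqref{aless} with $u_0=e^{-\bar\lambda\bar z^2}$. With
$u_0=G(z,\cdot)$, the same identity gives, for every $f\in C(\partial D)$,
\begin{equation}\label{KP}
\int_{\partial D}G(z,\zeta)(\Phi-\Phi_0)f(\zeta)\,|d\zeta|=KPf(z),
\qquad z\in\partial D.
\end{equation}
So \eqref{bordpsi} is the restriction of \eqref{defpsi} to $\partial D$. This proves
the theorem.
\smallskip

\emph{The ranges in Remark \ref{remrho}.} For $|\lambda|\ge1$ we used
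$|\lambda|>\rho$ only to solve \eqref{defmu} and, in \eqref{esth}, to have
\eqref{estmu}. If $S$ has norm $<1$ on $C^1_{\bar z}$, then \eqref{defmu} has a
unique solution in that space. Every continuous solution belongs to it, because
$\db\mu=\frac14\bar E\bar T(Ev\mu)$ is continuous. If the norm is at most $1/2$,
then $|\db\mu|\le2$, and \eqref{estmu} follows from $\mu=I+T\db\mu$ and (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
By \eqref{KP}, which holds for all $\lambda$ and all boundary values of $v$, the
operator in question is $f\mapsto KPf|_{\partial D}$. Now $KP$ is bounded from
$C(\partial D)$ to $W^{1,3}(D)$, and this space embeds compactly in $C(\bar D)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3}]
We have seen that a continuous solution of \eqref{defpsi} is determined by its
boundary values, and that these solve \eqref{bordpsi}. Conversely, let
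$f\in C(\partial D)$ solve \eqref{bordpsi}. The function $Pf-e^{\lambda z^2}I-KPf$
is continuous on $\bar D$, harmonic in $D$, and zero on $\partial D$ by \eqref{KP}.
It therefore vanishes, and $Pf$ solves \eqref{defpsi}. Thus the continuous solutions
of \eqref{defmu} and \eqref{bordpsi} are in bijection. The second assertion was
proved together with \eqref{estmu}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $v_1,v_2$ have the same operator $\Phi$. Neither \eqref{rech} nor \eqref{esth}
used the vanishing of the potential on $\partial D$. By Proposition \ref{prop3} and
\eqref{rech}, the two potentials have the same $h_{z_0}(\lambda)$ for all $z_0\in D$
and $|\lambda|>c_0\max_j\|v_j\|_{H^1}^2$. Hence \eqref{esth}, with $\theta=3/4$,
gives
\[
\frac2\pi|\lambda|\int_DE_{z_0,\lambda}(z)\,(v_1-v_2)(z)\,dA(z)\longrightarrow0
\qquad(|\lambda|\to\infty),
\]
uniformly in $z_0\in D$. Multiply by $\varphi(z_0)$, where
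$\varphi\in C_c^\infty(D)$ is scalar, and integrate in $z_0$. Since
$E_{z_0,\lambda}(z)=E_{z,\lambda}(z_0)$, estimate \eqref{estm} shows that
\[
\frac2\pi|\lambda|\int_DE_{z_0,\lambda}(z)\varphi(z_0)\,dA(z_0)
\longrightarrow\varphi(z)
\]
uniformly in $z\in D$. By Fubini's theorem, $\int_D\varphi\,(v_1-v_2)=0$. As
$\varphi$ is arbitrary, $v_1=v_2$.
\end{proof}

\end{document}
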